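\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The Exact Minimum Density of an $r$-Identifying Code for the $n$-Dimensional King Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $C$ of vertices of a graph is an $r$-identifying code if the balls of radius $r$ around the vertices meet $C$ in non-empty and pairwise different sets. We study the minimum density of such a code in the $n$-dimensional king grid, whose balls are cubes in $\Z^n$. In 2004, Charon, Honkala, Hudry and Lobstein showed that this density is $\frac{1}{4r}$ for $n=2$ and $r\ge 2$. In 2014, Pelto showed that it is $\frac{1}{8r^2}$ for $n=3$ and $r\ge 15$. We settle the problem for large radius in every dimension: the minimum density is exactly $\frac{1}{2^nr^{n-1}}$ whenever $r\ge 2500n^4$. We also describe all optimal periodic codes in this range, and we show that the formula is false when $r\le n/(10\ln n)$.
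\end{abstract}

\section{Introduction}

Identifying codes come from the problem of locating a fault in a network with few sensors. A sensor placed at a vertex raises an alarm when the fault is within distance $r$ of it, and the location has to be recovered from the list of alarms alone. This is possible exactly when each location triggers at least one sensor and no two locations trigger the same ones. Karpovsky, Chakrabarty and Levitin \cite{KCL} formalized the problem in 1998.

We write $B_r(v)$ for the set of vertices at distance at most $r$ from a vertex $v$.

\begin{definition}
\label{code def}
A set $C$ of vertices of a graph is an {\bf $r$-identifying code} if
\begin{itemize}
\item[(i)] $B_r(v)\cap C\neq\emptyset$ for every vertex $v$;
\item[(ii)] $B_r(u)\cap C\neq B_r(v)\cap C$ for all distinct vertices $u$ and $v$.
\end{itemize}
The elements of $C$ are called {\bf codewords}.
\end{definition}

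The $n$-dimensional king grid, $K_n$, has vertex set $\Z^n$, and two distinct vertices are adjacent when they differ by at most 1 in each coordinate. Thus $B_r(v)$ is a cube of $(2r+1)^n$ vertices. With $\Lambda_m=\Z^n\cap[-m,m]^n$, the density of a code is
\begin{equation}
\delta(C)=\limsup_{m\to\infty}\frac{|C\cap\Lambda_m|}{|\Lambda_m|},
\end{equation}
and we wish to determine
\begin{equation}
\delta(n,r)=\inf\{\delta(C): C \text{ is an $r$-identifying code in } K_n\}.
\end{equation}

The planar case is completely understood. In 2001, Cohen et al.\ \cite{CHLZ} proved $\delta(2,1)\ge 2/9$, and in 2002, Charon, Hudry and Lobstein \cite{CHL} found a code of that density. In 2004, following the general bounds of \cite{CHHL01}, Charon et al.\ \cite{CHHL04} proved $\delta(2,r)=1/(4r)$ for all $r\ge2$. See \cite{HJL} for a survey of these results and their counterparts in other planar grids.

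Less is known in higher dimensions. For $\Z^n$ with the nearest-neighbor graph, Stanton \cite{Stanton} showed that the minimum density has order $r^{1-n}$ for fixed $n$. In 2014, Pelto \cite{Pelto} took up the problem for $K_n$. He gave lower bounds for general $n$ and proved $\delta(3,r)=1/(8r^2)$ for all $r\ge15$. The codewords lying within distance $r$ of a three-dimensional coordinate subspace project to an $r$-identifying code in $K_3$, so Pelto's theorem yields
\[
\delta(n,r)\ge \frac{1}{8r^2(2r+1)^{n-3}} \qquad (n\ge3,\ r\ge15).
\]
This has the right leading term as $r\to\infty$. As far as we know, however, the exact value of $\delta(n,r)$ has not been determined for any $n\ge4$. Here we determine it for all $n$ once $r$ exceeds a polynomial in $n$.

The upper bound comes from the direct analogue of the planar construction \cite{CHHL01,CHHL04}, and we claim no novelty for it. Call a set $T\subseteq\Z^n$ {\bf $r$-Latin} if it has exactly one point in every box of dimensions $1\times r\times\dots\times r$, in each of the $n$ orientations. Equivalently, in every lattice hyperplane $x_i=t$, the points of $T$ are the positions of a tiling by cubes of side $r$. An example is $\{x : x_1\equiv\dots\equiv x_n \pmod r\}$.

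\begin{proposition}
\label{construction}
If $T$ is $r$-Latin, then $2T=\{2x:x\in T\}$ is an $r$-identifying code in $K_n$ of density $1/(2^nr^{n-1})$.
\end{proposition}

\begin{proof}
The density of $T$ is $r^{1-n}$, which gives the density of $2T$. Any $2r+1$ consecutive integers include $r$ consecutive even integers. Hence, for every even $t$ with $|t-u_i|\le r$, the ball $B_r(u)$ contains a codeword whose $i$-th coordinate is $t$. This gives Definition \ref{code def}(i). Now let $u_i<v_i$. If $u_i-r$ is even, then $t=u_i-r$ gives a codeword in $B_r(u)\setminus B_r(v)$. The case in which $v_i+r$ is even is symmetric. If both numbers are odd, then $v_i\ge u_i+2$, and we use $t=u_i-r+1$.
\end{proof}

\begin{theorem}
\label{main}
Let $n\ge3$ and $r\ge2500n^4$. Then
\[
\delta(n,r)=\frac{1}{2^nr^{n-1}}.
\]
\end{theorem}

The proof also identifies the extremal codes. A code is \emph{periodic} if it is invariant under $n$ linearly independent translations.

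\begin{theorem}
\label{structure}
Let $n\ge3$ and $r\ge2500n^4$. The periodic $r$-identifying codes of minimum density in $K_n$ are exactly the translates of the sets $2T$, where $T$ is periodic and $r$-Latin.
\end{theorem}

For $n=3$, the value in Theorem \ref{main} is Pelto's, and his range of $r$ is much larger than ours. For general $n$, some lower bound on $r$ that is polynomial in $n$ cannot be avoided.

\begin{proposition}
\label{small r}
If $n\ge 3$ and $1\le r\le n/(10\ln n)$, then $\delta(n,r)<1/(2^nr^{n-1})$.
\end{proposition}

We do not determine $\delta(n,r)$ for $r<2500n^4$.

The lower bound in Theorem \ref{main} is proved by discharging. As in the earlier work on king grids \cite{CHHL04,Pelto}, we view a code as an arrangement of cubes and study how their boundaries separate neighboring vertices. No result from those papers is used in the proof.

Section \ref{sketch} outlines the argument. Section \ref{general} translates the problem into the language of cubes and collects some basic facts, and Section \ref{terminology} defines the objects through which charge is routed. Four structural lemmas are stated in Section \ref{lemmas}. Theorems \ref{main} and \ref{structure} are derived from them in Section \ref{mainresult}. The lemmas and Proposition \ref{small r} are proved in Section \ref{deferred}.

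From now on, except in the proof of Proposition \ref{small r}, we assume that $n\ge3$, that $r\ge2500n^4$, and that $C$ is an $r$-identifying code in $K_n$. We put $L=2r+1$.

\section{Sketch of the Proof}
\label{sketch}

Each codeword gives a solid cube of side $L$ whose corners are lattice points. For a lattice point $v$ and a direction $i$, let $\mu_i(v)$ count the facets perpendicular to direction $i$ that have $v$ in their relative interior. A cube contributes $2(2r)^{n-1}=2^nr^{n-1}$ to the total in each direction. Theorem \ref{main} therefore amounts to saying that $\mu$ is at least 1 on average. We give the pair $(v,i)$ the charge $\mu_i(v)-1$, and our task is to find charge for the \emph{gaps}, where $\mu_i(v)=0$.

A gap always lies on a ridge (a face of codimension 2) of each of two cubes that touch a hyperplane from opposite sides (Proposition \ref{gap prop}). If the gap is well inside one of these ridges, we call it a \emph{ridge gap}. Near a ridge gap, the need to separate two diagonal neighbors forces two facets to overlap along a segment of about $r$ points (Lemma \ref{strip lem}). That overlap pays for the gap many times over. Rules 1--4 carry the charge, and they spread it evenly enough that no factor exponential in $n$ is lost.

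The remaining gaps, the \emph{corner gaps}, lie close to faces of codimension 3, where many cubes can meet in complicated ways. We do not attempt to classify these configurations. Instead we use the fact that a facet carries only $O(n^2r^{n-3})$ corner gaps. A hyperplane containing a corner gap has cubes on both of its sides. By an isoperimetric inequality, a large window of such a hyperplane has, for each facet of the less common kind, on the order of $r^{n-2}$ places where $\mu\neq1$ or where the side changes (Lemma \ref{window lem}). A short planar argument shows that every change of side forces a place with $\mu\ne1$ (Lemma \ref{switch lem}).

Thus corner gaps are rarer, by a factor of order $r/n^4$, than the places with $\mu\neq1$, counted with weight $|\mu-1|$. Rules 5 and 6 let them collect a small amount from all such places, including other gaps. Each gap receives twice what it lacks, so it can afford its own contribution.

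\section{General Structural Properties}
\label{general}

\begin{definition}
\label{cube def}
The {\bf cell} of a vertex $u$ is $\prod_k[u_k,u_k+1]\subset\R^n$. The {\bf cube} of a codeword $c$ is $Q=\prod_kQ_k$, where $Q_k=[c_k-r,c_k+r+1]$. The word ``cube'' will always mean the cube of a codeword.

The {\bf lower} and {\bf upper $i$-facets} of $Q$ are obtained by fixing $x_i$ at the lower and upper endpoint of $Q_i$, respectively. We refer to ``lower'' and ``upper'' as the two {\bf kinds} of facet. A facet {\bf passes} the points of its relative interior. For $i\neq j$, the intersection of an $i$-facet and a $j$-facet of $Q$ is an {\bf $\{i,j\}$-ridge}. When $i$ and $j$ are understood, the other $n-2$ coordinates are called {\bf lateral}.
\end{definition}

The cube of $c$ contains the cell of $u$ if and only if $c\in B_r(u)$. So, by Definition \ref{code def}(ii), any two distinct cells are {\bf separated} by some cube, meaning that the cube contains exactly one of them.

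\begin{definition}
\label{site def}
A {\bf site} is a pair $(v,i)$ with $v\in\Z^n$ and $1\le i\le n$. Let $\mu_i(v)$ be the number of $i$-facets passing $v$, and let $\omega_i(v)=|\mu_i(v)-1|$ be the {\bf weight} of the site. The site is a {\bf gap} if $\mu_i(v)=0$, an {\bf overlap} if $\mu_i(v)\ge2$, and a {\bf defect} if it is either of these.
\end{definition}

\begin{proposition}
\label{count prop}
As $m\to\infty$,
\[
\sum_{v\in\Lambda_m}\sum_{i=1}^n\bigl(\mu_i(v)-1\bigr)=n\bigl(2^nr^{n-1}|C\cap\Lambda_m|-|\Lambda_m|\bigr)+O(m^{n-1}).
\]
\end{proposition}

\begin{proof}
Each cube has $2n$ facets, and each facet passes $(2r)^{n-1}$ lattice points. Only $O(m^{n-1})$ cubes meet the boundary of $[-m,m]^n$.
\end{proof}

\begin{proposition}
\label{gap prop}
Let $(v,i)$ be a gap. Then there are a direction $j\ne i$ and two cubes such that $v$ lies on an $\{i,j\}$-ridge of each, on the lower $j$-facet of one, and on the upper $j$-facet of the other.
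\end{proposition}

\begin{proof}
Consider the points $p=v+\sum_{k\in J}\pm\frac12e_k$, where $J$ is a set of directions not containing $i$ and $e_k$ is the $k$-th unit vector. Among those passed by no $i$-facet, choose one with $|J|$ maximum. The choice is possible because $v$ is such a point.

If $|J|=n-1$, then $p$ is the center of the common face of two cells, and a cube separating these cells has an $i$-facet passing $p$. Hence there is a direction $j\notin J\cup\{i\}$. By maximality, $p+\frac12e_j$ is passed by an $i$-facet of some cube $Q$. This facet does not pass $p$, so $v_j$ is the lower endpoint of $Q_j$. Also $v_k\in Q_k$ for all $k$, because $p_k\in Q_k$ and the endpoints of $Q_k$ are integers. The point $p-\frac12e_j$ gives the second cube in the same way.
\end{proof}

\begin{proposition}
\label{continue prop}
Suppose that an $i$-facet passes a lattice point $z'$ but not the point $z=z'\pm e_k$, where $k\neq i$. If neither $(z,i)$ nor $(z',i)$ is a defect, then there is a cube $Q$ with an $i$-facet passing $z$ such that $z'_k$ is an endpoint of $Q_k$.
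\end{proposition}

\begin{proof}
Some $i$-facet passes $z$. It is not the given facet, so it does not pass $z'$.
\end{proof}

The next proposition provides a way to spread $a$ consecutive items evenly over $b$ consecutive items without moving any of them far.

\begin{proposition}
\label{spread prop}
Let $a>b\ge1$ be integers. There are numbers $\pi_{a,b}(\alpha,\beta)\ge0$, for $\alpha\in\{0,\dots,a-1\}$ and $\beta\in\{1,\dots,b\}$, such that
\[
\sum_\beta\pi_{a,b}(\alpha,\beta)=1,\qquad \sum_\alpha\pi_{a,b}(\alpha,\beta)=\frac ab,
\]
and $\pi_{a,b}(\alpha,\beta)>0$ only if $\alpha+1-(a-b)\le\beta\le\alpha+1$.
\end{proposition}

\begin{proof}
Let $\pi_{a,b}(\alpha,\beta)$ be the length of $\{\xi\in[\alpha,\alpha+1):\lfloor1+b\xi/a\rfloor=\beta\}$. The two sums are immediate. The last statement follows from $1+\xi-(a-b)<1+b\xi/a\le1+\xi$ for $0\le\xi<a$.
\end{proof}

We also need a weak form of the edge-isoperimetric inequality for grids (see \cite{BL} for sharp forms). We recall its standard proof by canonical paths \cite{JS}.

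\begin{proposition}
\label{iso prop}
Let $W$ be a box of $s^{n-1}$ points in $\Z^{n-1}$, with $s$ points in each direction, and let $U\subseteq W$ with $|U|\le|W|/2$. Let $\partial U$ be the set of pairs $(z,z')\in U\times(W\setminus U)$ at Euclidean distance $1$. Then $|U|\le\frac s2|\partial U|$.
\end{proposition}

\begin{proof}
Join each $p\in U$ to each $p'\in W\setminus U$ by the path that corrects the coordinates monotonically, one at a time and in their natural order. There are at least $|U|s^{n-1}/2$ such paths, and each uses a step in $\partial U$. Suppose that a path uses a given directed step in direction $k$. The step determines $p'_l$ for $l<k$ and $p_l$ for $l>k$, and it leaves at most $s^2/4$ choices for $(p_k,p'_k)$. So at most $s^{n-2}\cdot s^2/4$ paths use it.
\end{proof}

Finally, since $(L+1)/(L-2)\le1+2/r$ and $r\ge10n$, we have
\begin{equation}
\label{ratio}
\left(\frac{L+1}{L-2}\right)^{n}\le e^{1/5}<\frac54.
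\end{equation}

\section{Terminology and Notations}
\label{terminology}

For each gap $(v,i)$, we fix once and for all a direction $j$ and two cubes as in Proposition \ref{gap prop}. We call $j$ the {\bf cross direction} of the gap.

\begin{definition}
\label{gap types}
Let $(v,i)$ be a gap with cross direction $j$, and let $Q$ be one of its two cubes. The gap is {\bf deep} in $Q$ if $v_k$ is at distance at least 3 from both endpoints of $Q_k$ for every lateral $k$.

A gap that is deep in neither of its cubes is a {\bf corner gap}. Every other gap is a {\bf ridge gap}. For a ridge gap, we choose one of its cubes in which it is deep, and we call the \emph{other} cube its {\bf owner}.
\end{definition}

\begin{definition}
\label{contact def}
An $\{i,j\}$-ridge of a cube $Q$ is divided by the lattice into unit boxes of dimension $n-2$, which we call {\bf pieces}. A piece $w$, with lateral intervals $[w_k,w_k+1]$, is {\bf inner} if each of these intervals lies in the interior of $Q_k$.

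Let $w$ be an inner piece of an $\{i,j\}$-ridge of $Q$. The pair $(Q,w)$ is a {\bf contact} if $w$ is also an inner piece of a ridge of a cube $Q'$ such that, in at least one of the directions $i$ and $j$, the facets of $Q$ and $Q'$ containing $w$ are of opposite kinds.
\end{definition}

\begin{definition}
\label{rib def}
Let $F$ be a $j$-facet of a cube $Q$, and let $i\neq j$.

Choose an integer $z_k$ in the interior of $Q_k$ for each lateral $k$. The $2r$ lattice points passed by $F$ that have these lateral coordinates form a {\bf rib} of $F$ in direction $i$. The rib is {\bf crowded} if $(v,j)$ is an overlap for at least $r$ of its points $v$.

Choose a lattice interval $[w_k,w_k+1]\subset Q_k$ for each lateral $k$. The points of $F$ whose lateral coordinates lie in these intervals form a {\bf strip} of $F$ in direction $i$, and the product of the intervals is its {\bf base}. The two pieces at which the strip meets the $i$-facets of $Q$ are its {\bf ends}. The strip is {\bf crowded} if every rib of $F$ in direction $i$ that it contains is crowded.

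Ribs and strips of different facets are regarded as different, even if they coincide as sets.
\end{definition}

\begin{definition}
\label{share def}
Let $Q$ be a cube with $Q_k=[a_k,a_k+L]$. For a lattice point $v$ and an inner piece $w$ of the same ridge of $Q$, put
\[
p(v,w)=\prod_{k\text{ lateral}}\pi_{L+1,L-2}(v_k-a_k,\;w_k-a_k).
\]
For a strip $S$ and a rib $\rho$ of the same facet of $Q$ in the same direction, with $w_k$ and $z_k$ as in Definition \ref{rib def}, put
\[
q(S,\rho)=\prod_{k\text{ lateral}}\pi_{L,L-1}(w_k-a_k,\;z_k-a_k).
\]
\end{definition}

By Proposition \ref{spread prop} and (\ref{ratio}),
\begin{equation}
\label{shares}
\sum_wp(v,w)=1,\qquad\sum_vp(v,w)\le\frac54,\qquad\sum_\rho q(S,\rho)=1,\qquad\sum_Sq(S,\rho)\le\frac54.
\end{equation}
Moreover, $q(S,\rho)>0$ only if $z_k\in\{w_k,w_k+1\}$ for each lateral $k$, that is, only if $S$ contains $\rho$.

\begin{definition}
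\label{switch def}
Let $j\ne k$. A pair of lattice points $v$, $v+e_k$ is a {\bf $j$-switch} if $\mu_j(v)=\mu_j(v+e_k)=1$ and the $j$-facets passing the two points are of opposite kinds.
\end{definition}

\begin{definition}
\label{window def}
Let $s=2nL$. A {\bf $j$-window}, $W$, is a box of lattice points in a hyperplane $x_j=t$, with $s$ points in each of the other $n-1$ directions. Its {\bf core} is the box obtained by deleting $L$ layers from both ends in each of these directions. The core has $\kappa=(s-2L)^{n-1}$ points.

The window {\bf serves} each corner gap $(v,i)$ whose cross direction is $j$ and whose point $v$ is in the core. Let $g(W)$ be the number of gaps served by $W$, let $\sigma(W)$ be the number of $j$-switches with both points in $W$, and let $\omega(W)=\sum_{v\in W}\omega_j(v)$.
\end{definition}

Each corner gap is served by exactly $\kappa$ windows. The number of $j$-windows containing a given lattice point is
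\begin{equation}
\label{window count}
s^{n-1}=\left(1+\frac1{n-1}\right)^{n-1}\kappa<3\kappa.
\end{equation}

\section{Structural Lemmas}
\label{lemmas}

The first two lemmas below lead from a ridge gap to a long overlap. The last two deal with corner gaps. All four are proved in Section \ref{deferred}.

\begin{lemma}
\label{contact lem}
Let $(v,i)$ be a ridge gap with cross direction $j$ and owner $Q$. If $w$ is an inner piece of the $\{i,j\}$-ridge of $Q$ containing $v$, and $p(v,w)>0$, then $(Q,w)$ is a contact.
\end{lemma}

\begin{lemma}
\label{strip lem}
One can assign to each contact $(Q,w)$ a crowded strip containing $w$ so that no strip is assigned to more than $6$ contacts.
\end{lemma}

\begin{lemma}
\label{switch lem}
One can assign to each switch a defect within distance $2L$ of it so that no defect is assigned to more than $24(n-1)$ switches.
\end{lemma}

\begin{lemma}
\label{window lem}
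Every window $W$ satisfies
\[
g(W)\le\frac{8n^3}{r}\bigl(\sigma(W)+2n\,\omega(W)\bigr).
\]
\end{lemma}

We fix assignments as in Lemmas \ref{strip lem} and \ref{switch lem}. The defect assigned to a switch is called its {\bf anchor}.

\section{Proof of Theorem \ref{main}}
\label{mainresult}

By Proposition \ref{construction}, only the lower bound remains to be proved. Give each site $(v,i)$ the charge $\mu_i(v)-1$. Ribs, strips, contacts and windows act as intermediaries and start with no charge. Charge is moved by the following rules.

\begin{enumerate}

\item Each crowded rib of a $j$-facet receives $\frac{40}{r}$ from every overlap $(v,j)$ with $v$ in the rib.

\item Each crowded strip $S$ receives $30\,q(S,\rho)$ from every rib $\rho$ of the same facet in the same direction.

\item Each contact receives $5$ from the strip assigned to it.

\item Let $(v,i)$ be a ridge gap with cross direction $j$ and owner $Q$. It receives $2\,p(v,w)$ from every contact $(Q,w)$ such that $w$ lies in the $\{i,j\}$-ridge of $Q$ containing $v$.

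\item Each $j$-window $W$ receives
\begin{enumerate}
\item $\frac{32n^4}{r\kappa}\,\omega_j(v)$ from the site $(v,j)$, for every $v\in W$;
\item $\frac{16n^3}{r\kappa}$ from the anchor of every $j$-switch with both points in $W$.
\end{enumerate}

\item Each corner gap receives $\frac2\kappa$ from every window that serves it.

\end{enumerate}

Claims \ref{chain claim} and \ref{window claim} show that the intermediaries can make their payments. Claims \ref{receive claim} and \ref{pay claim} concern the sites.

\begin{claim}
\label{chain claim}
Every rib, strip and contact ends with non-negative charge.
\end{claim}

\begin{proof}
A contact $(Q,w)$ receives 5. The gaps that it pays lie on the ridge of $Q$ containing $w$, and each lattice point of this ridge carries at most two of them, one for each direction perpendicular to the ridge. By (\ref{shares}), the contact pays at most $2\cdot2\cdot\frac54=5$.

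Only crowded strips pay. By (\ref{shares}), a crowded strip receives 30. It pays at most $6\cdot5=30$ (Lemma \ref{strip lem}).

A rib pays only to crowded strips that contain it, so a rib that pays is crowded. It then receives at least $r\cdot\frac{40}r=40$ by Rule 1. By (\ref{shares}), it pays at most $30\cdot\frac54<40$.
\end{proof}

\begin{claim}
\label{window claim}
Every window ends with non-negative charge.
\end{claim}

\begin{proof}
A window $W$ receives $\frac{16n^3}{r\kappa}\bigl(\sigma(W)+2n\,\omega(W)\bigr)$ by Rule 5 and pays $\frac2\kappa g(W)$ by Rule 6. The first amount is at least the second (Lemma \ref{window lem}).
\end{proof}

\begin{claim}
\label{receive claim}
Every gap receives $2$.
\end{claim}

\begin{proof}
For a ridge gap, every piece $w$ with $p(v,w)>0$ gives a contact (Lemma \ref{contact lem}), so Rule 4 supplies $2\sum_wp(v,w)=2$. A corner gap is served by $\kappa$ windows, so Rule 6 supplies 2.
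\end{proof}

\begin{claim}
\label{pay claim}
A site of weight $\omega$ pays at most $\omega/2$.
\end{claim}

\begin{proof}
Only defects pay, so we may assume $\omega\ge1$. An overlap $(v,j)$ lies in $(n-1)\mu_j(v)\le2n\omega$ ribs of $j$-facets. Hence Rule 1 takes at most $80n\omega/r$. By (\ref{window count}), Rule 5a takes at most $96n^4\omega/r$. The site is the anchor of at most $24(n-1)$ switches (Lemma \ref{switch lem}), and each of them is counted by fewer than $3\kappa$ windows. Hence Rule 5b takes at most $1152n^3(n-1)/r$. The total is at most
\[
\frac{80n+96n^4+1152n^3(n-1)}{r}\,\omega\le\frac{1248n^4}{r}\,\omega\le\frac\omega2. \qedhere
\]
\end{proof}

By Claims \ref{receive claim} and \ref{pay claim}, a gap ends with at least $-1+2-\frac12=\frac12$. Any other site starts with charge equal to its weight and keeps at least half of it. Thus every site ends with at least half its weight, and every intermediary ends with non-negative charge.

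Each transfer is bounded in size and distance, and only boundedly many transfers take place near any point, with bounds depending only on $n$ and $r$. Summing over $\Lambda_m$ and applying Proposition \ref{count prop}, we obtain
\begin{equation}
\label{final}
n\bigl(2^nr^{n-1}|C\cap\Lambda_m|-|\Lambda_m|\bigr)\ge\frac12\sum_{v\in\Lambda_m}\sum_{i=1}^n\omega_i(v)-O(m^{n-1}).
\end{equation}
Dividing by $|\Lambda_m|$ and letting $m\to\infty$ gives $\delta(C)\ge1/(2^nr^{n-1})$. This proves Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{structure}]
The sets in the statement are optimal by Proposition \ref{construction} and Theorem \ref{main}. Conversely, let $C$ be periodic with density $1/(2^nr^{n-1})$. One defect would give a set of defects of positive density, contrary to (\ref{final}). So $\mu_i(v)=1$ for every site, and there are no switches (Lemma \ref{switch lem}). Consequently all $i$-facets in a given hyperplane are of the same kind.

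Let $O_i$ be the set of lower endpoints of the intervals $Q_i$. The hyperplane $x_i=t$ contains facets of exactly one kind, so exactly one of $t$ and $t-L$ belongs to $O_i$. Now take a cube with $Q_i=[a,a+L]$, and take a rib in direction $i$ of one of its facets. Proposition \ref{continue prop}, applied at the two extreme points of the rib, shows that $a+2r$ and $a-2r$ belong to $O_i$. Hence $O_i$ is invariant under translation by $2r=L-1$. It follows that exactly one of $t$ and $t-1$ belongs to $O_i$, for every integer $t$. Thus $O_i$ is a residue class modulo 2. After a translation we may write $C=2T$ with $T\subseteq\Z^n$.

Let $t$ be even. Then $t-r\in O_i$, so the $i$-facets in the hyperplane $x_i=t-r$ are the lower facets of the codewords $c$ with $c_i=t$. Each lattice point $z$ of this hyperplane is passed by exactly one of them. In other words, exactly one codeword satisfies $c_i=t$ and $z_k-r\le c_k\le z_k+r-1$ for all $k\ne i$. As $i$, $t$ and $z$ vary, this says that $T$ is $r$-Latin.
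\end{proof}

\section{Deferred Proofs}
\label{deferred}

\begin{proof}[Proof of Lemma \ref{contact lem}]
Let $Q'$ be the other cube of the gap, so that the gap is deep in $Q'$. Since $p(v,w)>0$, Proposition \ref{spread prop} gives $v_k-2\le w_k\le v_k+1$ for each lateral $k$. Both endpoints of $[w_k,w_k+1]$ are therefore within distance 2 of $v_k$, and so they lie in the interior of $Q'_k$. Hence $w$ is an inner piece of the $\{i,j\}$-ridge of $Q'$ containing $v$. The $j$-facets of $Q$ and $Q'$ containing $w$ are of opposite kinds by Proposition \ref{gap prop}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{strip lem}]
We begin with an observation.
\begin{itemize}
\item[$(*)$] Let two different cubes $P$ and $P'$ have $j$-facets in the same hyperplane, and let $S$ and $S'$ be strips of these facets in direction $i$ with the same base. Suppose that the base lies in the interior of $P'$ in every lateral coordinate, and that $P_i\cap P'_i$ has length at least $r+1$. Then $S$ is crowded.
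\end{itemize}
Indeed, each rib in $S$ has at least $r$ points whose $i$-th coordinate is interior to $P_i\cap P'_i$. All of these points are passed by the facet of $P'$ as well.

Let $(Q,w)$ be a contact, where $w$ lies in an $\{i,j\}$-ridge, and let $Q'$ be as in Definition \ref{contact def}. The piece $w$ is an end of two strips of $Q$. One lies in a $j$-facet and has direction $i$, and the other lies in an $i$-facet and has direction $j$. If one of them is crowded, we assign it to $(Q,w)$, and we call the assignment \emph{direct}.

Suppose that neither is crowded. We may assume that the $j$-facets of $Q$ and $Q'$ containing $w$ are of opposite kinds. If their $i$-facets containing $w$ were of the same kind, then $Q_i=Q'_i$, and the first strip would be crowded by $(*)$. So the kinds are opposite in both directions.

Four cells contain $w$. The cube $Q$ contains just one of them, and $Q'$ contains just the diagonally opposite one. The remaining two cells are separated by some cube $Q''$, which is therefore different from $Q$ and $Q'$. This cube contains $w$ but not all four cells, so $w$ lies in an $i$-facet or a $j$-facet of $Q''$. The roles of $i$ and $j$ are now symmetric, so we may assume it is a $j$-facet.

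Let $x$ be the $i$-th coordinate of $w$. The intervals $Q_i$ and $Q'_i$ are $[x-L,x]$ and $[x,x+L]$ in some order. The interval $Q''_i$ contains $x$ and has length $2r+1$, so it meets one of them in length at least $r+1$. Since $w$ is inner for both $Q$ and $Q'$, observation $(*)$ shows that the strip of $Q''$ in direction $i$ containing $w$ is crowded. We assign this strip to $(Q,w)$, and we call the assignment \emph{indirect}.

Now fix a strip $S$, lying in a $j$-facet of a cube $Q''$ and having direction $i$. It has two ends, so it is assigned directly at most twice. Suppose that it is assigned indirectly to five contacts $(Q,w)$. Each of these cubes $Q$ has a strip in the hyperplane of $S$, with the same direction and base as $S$, and that strip is not crowded. In each case $Q_i$ is $[x,x+L]$ or $[x-L,x]$, where $x\in Q''_i$ is the $i$-th coordinate of $w$.

Three of the five intervals have the same one of these two forms. Since $Q''_i$ has length $2r+1$, two of these three have integer values of $x$ differing by at most $r$. The two cubes are different, since the same cube and the same $x$ would give the same contact. Their $i$-th intervals overlap in length at least $r+1$, and the base is interior to both in every lateral coordinate. By $(*)$ their strips are crowded, a contradiction. So $S$ is assigned at most $2+4=6$ times.
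\end{proof}

\begin{proof}[Proof of Lemma \ref{switch lem}]
Let $v$, $v+e_k$ be a $j$-switch, and let $\Pi$ be the plane through $v$ spanned by $e_j$ and $e_k$. Consider the cubes $Q$ such that $v_l$ is interior to $Q_l$ for all $l\notin\{j,k\}$. Each meets $\Pi$ in a square of side $L$. For a lattice point $z$ of $\Pi$, the number $\mu_j(z)$ counts those cubes whose square has a side perpendicular to $e_j$ passing $z$, and likewise for $\mu_k(z)$.

Give $\Pi$ coordinates $(x,y)$, with the $y$-axis along $e_k$ and the $x$-axis along $\pm e_j$, so that $v=(0,-1)$ and $v+e_k=(0,0)$. Choose the sign so that the square whose vertical side passes $v$ lies in $x\le0$. Each of the two points is passed by only one vertical side, and these sides belong to squares on opposite sides of the $y$-axis. So the two squares are
\[
A=[-L,0]\times[-L,0]\qquad\text{and}\qquad A'=[0,L]\times[-1,L-1].
\]
Write $V(x,y)$ for the site at $(x,y)$ that counts vertical sides, and $H(x,y)$ for the site that counts horizontal sides. We show that one of the following twelve sites is a defect:
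\begin{gather*}
V(-1,-1),\quad V(-1,0),\quad V(0,L-2),\quad V(0,L-1),\quad V(0,L+1),\\
H(-1,0),\quad H(0,0),\quad H(-2,-1),\quad H(0,-1),\quad H(1,-1),\quad H(-1,L),\quad H(0,L).
\end{gather*}
Suppose that none is. The top side of $A$ ends at $(0,0)$. By Proposition \ref{continue prop}, applied to $H(-1,0)$ and $H(0,0)$, some square $X$ has the side $[-1,L-1]\times\{0\}$. There are two cases.

\emph{Case 1: $X=[-1,L-1]\times[-L,0]$.} The left side of $X$ ends at $(-1,0)$. By Proposition \ref{continue prop}, applied to $V(-1,-1)$ and $V(-1,0)$, some square $Y$ has the side $\{-1\}\times[-1,L-1]$. The bottom side of $Y$ is $[-1,L-1]\times\{-1\}$ or $[-1-L,-1]\times\{-1\}$.

In the first event, it passes $(1,-1)$, as does the bottom side of $A'$. Then $H(1,-1)$ is an overlap. In the second event, note that the bottom side of $A'$ ends at $(0,-1)$. By Proposition \ref{continue prop}, applied to $H(1,-1)$ and $H(0,-1)$, some square has the side $[1-L,1]\times\{-1\}$. This side and the bottom side of $Y$ both pass $(-2,-1)$. Then $H(-2,-1)$ is an overlap. Either way we have a contradiction.

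\emph{Case 2: $X=[-1,L-1]\times[0,L]$.} The left side of $A'$ ends at $(0,L-1)$. By Proposition \ref{continue prop}, applied to $V(0,L-2)$ and $V(0,L-1)$, some square $Y$ has the side $\{0\}\times[L-2,2L-2]$. The top side of $X$ ends at $(-1,L)$. By Proposition \ref{continue prop}, applied to $H(0,L)$ and $H(-1,L)$, some square $Z$ has the side $[-L,0]\times\{L\}$. The right side of $Z$ is $\{0\}\times[0,L]$ or $\{0\}\times[L,2L]$.

In the first event, it passes $(0,L-2)$, as does the left side of $A'$. In the second event, it passes $(0,L+1)$, as does the side of $Y$. So $V(0,L-2)$ or $V(0,L+1)$ is an overlap, again a contradiction.

Assign to the switch any defect from the list. The switch can be recovered from this defect together with its position in the list (12 choices), the other direction of $\Pi$ ($n-1$ choices) and the orientation of the $x$-axis (2 choices). So each defect is assigned at most $24(n-1)$ times.
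\end{proof}

\begin{proof}[Proof of Lemma \ref{window lem}]
Let $W$ be a $j$-window. Divide the points $v\in W$ with $\mu_j(v)=1$ into two sets according to the kind of the $j$-facet passing $v$. Let $U$ be a set of smaller or equal size among the two, so that $|U|\le|W|/2$. By symmetry, assume that $U$ corresponds to lower facets. Let $f$ be the number of lower $j$-facets all of whose lattice points lie in $W$.

We first bound $g(W)$ in terms of $f$. Let $(v,i)$ be a gap served by $W$. One of its two cubes, $Q$, has $v$ on its lower $j$-facet. Since $v$ is in the core, that facet is counted by $f$. Since the gap is not deep in $Q$, some lateral coordinate $v_k$ is within distance 2 of an endpoint of $Q_k$. Given the facet, there are fewer than $n^2$ choices for $i$ and $k$, two choices for $v_i$, six choices for $v_k$, and $L+1$ choices for each of the remaining $n-3$ coordinates. Hence
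\begin{equation}
\label{g bound}
g(W)\le12n^2(L+1)^{n-3}f.
\end{equation}

Next we bound $f$. Each of the $f$ facets passes $(2r)^{n-1}$ points of $W$. Each such point either belongs to $U$ or is an overlap, and at an overlap we have $\mu_j\le2\omega_j$. Therefore
\[
(2r)^{n-1}f\le|U|+2\omega(W).
\]
If $(z,z')\in\partial U$, then either the two points form a $j$-switch or $(z',j)$ is a defect. Each point $z'$ occurs in at most $2(n-1)$ such pairs. So $|\partial U|\le\sigma(W)+2(n-1)\omega(W)$. Proposition \ref{iso prop}, with $s=2nL$, now gives
\[
(2r)^{n-1}f\le nL\bigl(\sigma(W)+2(n-1)\omega(W)\bigr)+2\omega(W)\le nL\bigl(\sigma(W)+2n\,\omega(W)\bigr).
\]
Combining this with (\ref{g bound}) and (\ref{ratio}), we find
\[
g(W)\le\frac{12n^3}{2r}\left(\frac{L+1}{2r}\right)^{n-2}\bigl(\sigma(W)+2n\,\omega(W)\bigr)\le\frac{8n^3}{r}\bigl(\sigma(W)+2n\,\omega(W)\bigr). \qedhere
\]
\end{proof}

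\begin{proof}[Proof of Proposition \ref{small r}]
We use a routine random construction with alterations. Balls whose centers are more than $2r$ apart are disjoint. So a set is $r$-identifying as soon as it meets every ball $B_r(u)$ and every symmetric difference $B_r(u)\,\triangle\,B_r(v)$ with $u\neq v$ at distance at most $2r$. There are at most $(4r+1)^n$ such sets for each $u$. Each has at least $2L^{n-1}$ points and maps injectively into the torus $(\Z/10r\Z)^n$.

Put $\tau=n\ln(4r+1)/L^{n-1}$. We claim that
\begin{equation}
\label{random}
\delta(n,r)\le\frac{n\ln(4r+1)+1}{L^{n-1}}.
\end{equation}
This is trivial if $\tau\ge1$. Otherwise, select each point of the torus independently with probability $\tau$. Each of the sets above is missed with probability at most $\exp(-2\tau L^{n-1})=(4r+1)^{-2n}$. Add one point for each set that is missed. The expected density of the result is at most $\tau+(4r+1)^{-n}$, and its periodic extension to $\Z^n$ is $r$-identifying. This proves (\ref{random}).

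Now let $1\le r\le n/(10\ln n)$. Then $n\ge10$ and $4r+1\le n$. Since $\ln(1+\frac1{2r})\ge\frac1{3r}$,
\[
\left(\frac{L}{2r}\right)^{n-1}\ge\exp\left(\frac{n-1}{3r}\right)\ge n^3>2\bigl(n\ln(4r+1)+1\bigr).
\]
Together with (\ref{random}), this gives $\delta(n,r)<1/\bigl(2(2r)^{n-1}\bigr)=1/(2^nr^{n-1})$.
\end{proof}

\end{document}
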